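# Sparse subspace embeddings by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarkson and Woodruff proved that CountSketch, a random matrix with one nonzero entry per column, is a subspace embedding. We prove this, with the optimal number of rows, from the variance for a single vector and a dimension count. The proof uses no Gram matrix, matrix norm, net, or estimate for pairs of vectors.

Separately, we give a short self-contained proof of their high-probability variant. That proof also yields the recently established Nelson–Nguyen conjecture.

## 1. The theorem, prior work, and what is new

Write $|y|$ for the Euclidean norm. A *CountSketch* with $t$ rows is the random matrix $S\in\mathbb R^{t\times n}$ whose $i$-th column is $\sigma_i e_{h(i)}$. The signs $\sigma_i\in\{\pm1\}$ and the locations $h(i)\in[t]$ are independent and uniform. Computing $SA$ takes $O(\mathrm{nnz}(A))$ time, with one signed addition per nonzero entry of $A$.

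Throughout, $V\subseteq\mathbb R^n$ is a fixed subspace of dimension $r\ge1$, such as the column space of $A$, and $0<\varepsilon,\delta<1$.

**Theorem 1.** *If $t\ge r(r+1)/(\varepsilon^2\delta)$, then with probability at least $1-\delta$,*

$$\big|\,|Sy|^2-|y|^2\big|\le\varepsilon|y|^2\qquad\text{for all }y\in V.\tag{1}$$

*In particular, $|Sy|=(1\pm\varepsilon)|y|$ for all $y\in V$.*

### Prior work

The main theorem of Clarkson and Woodruff [CW, Theorem 11] is this statement with $\delta=1/10$ and $t=O((r/\varepsilon)^4\log^2(r/\varepsilon))$. Their Theorem 19 improves the row count to $O((r/\varepsilon)^2\log^6(r/\varepsilon))$. They split coordinates by leverage score and use perfect hashing, several concentration inequalities, and a net.

The bound in Theorem 1 is due to Nelson and Nguyen [NN] and to Meng and Mahoney [MM]. It is optimal up to a constant for small $\varepsilon,\delta$ [LL]. Their proof is the simplest one I know of, and it remains the textbook proof [BSS, Theorem 7.13]. It has five steps.

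1. Choose an orthonormal basis $U$ of $V$, and reduce (1) to bounding the spectral norm of $U^\top S^\top SU-I$.
2. Bound the spectral norm by the Frobenius norm.
3. Compute the second moments of the diagonal entries.
4. Compute the second moments of the off-diagonal entries, using orthogonality to control a mixed term.
5. Apply Markov's inequality.

A variant [W] replaces steps 3 and 4 by a theorem on approximate matrix multiplication.

Clarkson and Woodruff also prove a high-probability theorem for a "generalized" sketch with several nonzeros per column [CW, Theorem 28]. For stacked CountSketches with $O(\varepsilon^{-1}\log(r/\delta))$ nonzeros per column, Cohen [C] showed that $O(\varepsilon^{-2}r\log(r/\delta))$ rows suffice.

Nelson and Nguyen conjectured that $O(\varepsilon^{-2}(r+\log(1/\delta)))$ rows suffice. Two proofs appeared in 2026. Heidary [H] uses a coupling to independent entries and estimates on a Fock space. Mai and Rao [MR] use a count of walks followed by concentration inequalities.

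### What is new

**A simpler proof of the main theorem (Section 2).** Of the five steps above, we keep step 3, for one vector, and step 5. The other three are replaced by a dimension count and Cauchy–Schwarz. This is still a second-moment argument, and the row bound is not new. The simplification is that the theorem follows directly from its one-vector case, with no loss in the constant and no matrix analysis.

**A simpler proof of the high-probability theorem (Section 3).** We treat the exact construction of [CW], and show that it too attains the optimal number of rows. The proof needs no coupling, graph counting, net, or cited concentration inequality. It is not used in the proof of Theorem 1.

## 2. Proof of the main theorem

The idea is to take an orthonormal basis of the space of *errors*, rather than of $V$.

**Proof of Theorem 1.** For $y\in V$, the error is the random variable

$$Z_y=|Sy|^2-|y|^2=2\sum_{i<j:\ h(i)=h(j)}\sigma_i\sigma_j\,y_iy_j .$$

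The products $\sigma_i\sigma_j$, $i<j$, are orthonormal, and each pair collides with probability $1/t$. Hence

$$\mathbb E Z_y^2=\frac4t\sum_{i<j}y_i^2y_j^2\le\frac2t\,|y|^4 .\tag{2}$$

In any basis of $V$, the error $Z_y$ is a quadratic form in the $r$ coordinates of $y$, with $r(r+1)/2$ random coefficients. So all the $Z_y$ lie in one linear space of random variables, of dimension $m\le r(r+1)/2$.

Let $W_1,\dots,W_m$ be an orthonormal basis of this space for the inner product $\mathbb E[WW']$. Write $Z_y=\sum_j c_j(y)W_j$, so that $\sum_j c_j(y)^2=\mathbb EZ_y^2$. By Cauchy–Schwarz, for each of the finitely many outcomes of $S$ and every $y\in V$,

$$Z_y^2\le \mathbb E[Z_y^2]\cdot(W_1^2+\dots+W_m^2).\tag{3}$$

The last factor does not depend on $y$, and its mean is $m$. By Markov's inequality it is at most $r(r+1)/(2\delta)$ with probability at least $1-\delta$. On that event, (2) and (3) give

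$$Z_y^2\le\frac{r(r+1)}{t\delta}\,|y|^4\le\varepsilon^2|y|^4\qquad\text{for all }y\in V.\qquad\blacksquare$$

Both ingredients are classical. Formula (2) comes from the streaming literature [AMS, CCF, TZ]. Inequality (3) is the device behind the multivariate Chebyshev inequality and Scheffé's simultaneous confidence intervals [S]. I have not found them combined to prove this theorem.

The proof needs only pairwise independent locations and 4-wise independent signs, with the signs independent of the locations. Keeping the equality in (2) also gives a stronger conclusion, in which each vector's error is bounded in proportion to its own standard deviation:

$$\big|\,|Sy|^2-|y|^2\big|\le\varepsilon\Big(|y|^4-\sum_i y_i^4\Big)^{1/2}\qquad\text{for all }y\in V.$$

### Recovering the statements in [CW]

Taking $\delta=1/10$ shows that every $t\ge20r^2/\varepsilon^2$ works. This proves Theorem 11 of [CW].

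That theorem has an additional clause with a leverage-score threshold $T=\Omega(\varepsilon^2/(r\log(r/\varepsilon)))$. It requires $t\ge r/T$ and a further condition on the number of scores above $T$. For any $T\le\varepsilon^2/(20r)$, Theorem 1 shows that $t\ge r/T$ alone suffices.

Theorem 19 of [CW] takes $t$ of order $P(r/\varepsilon)^2\log^6(r/\varepsilon)$ for a parameter $P\ge1$. At this value of $t$, the proof above gives distortion

$$O\!\left(\frac{\varepsilon}{\sqrt{P\delta}\,\log^3(r/\varepsilon)}\right)$$

with failure probability $\delta$. This implies their printed bound $O(\varepsilon/(P\delta))$ whenever $P\delta\le\log^6(r/\varepsilon)$, and it implies $O(\varepsilon/(\sqrt P\,\delta))$ for all $P$.

For unbounded $P$, the printed $1/P$ must be read as $1/\sqrt P$. Indeed, for $y=n^{-1/2}(1,\dots,1)$, the central limit theorem gives $|Sy|^2\to\chi_t^2/t$ in distribution as $n\to\infty$. The error for this one vector is already of order $t^{-1/2}$.

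## 3. The high-probability theorem

The *generalized sparse embedding* of [CW, §5] has positive integer parameters $q,a,v$. Hash the $n$ coordinates independently and uniformly into $q$ buckets. To the coordinates in each bucket, apply $a$ CountSketches with $v$ rows each, all independent. Concatenate the results and divide by $\sqrt a$.

The resulting matrix has $t=qav$ rows and $a$ nonzeros per column. For $q=1$ it is the stacked CountSketch of Kane and Nelson [KN], also called SparseStack.

**Theorem 2.** *Let $k=2\lceil\log_4(3r/\delta)\rceil$. If*

$$a\ge\frac{12k}{\varepsilon}\qquad\text{and}\qquad av\ge\frac{144\,(2r/q+3k)}{\varepsilon^2},$$

*then the generalized sparse embedding satisfies (1) with probability at least $1-\delta$.*

If $q\ge2r/k$, it suffices that $a\ge12k/\varepsilon$ and $v\ge48/\varepsilon$. The sketch can then be applied in time $O(\mathrm{nnz}(A)\,\varepsilon^{-1}\log(2r/\delta))$. Three choices of $q$ are of interest.

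- The choice $q=\Theta(r\varepsilon^{-2}(r+\log(1/(\varepsilon\delta))))$ gives Theorem 28 of [CW].
- The choice $q=\lceil2r/k\rceil$ gives the same guarantee with only $t=O(\varepsilon^{-2}(r+\log(1/\delta)))$ rows.
- The choice $q=1$, with the least admissible $a$ and then the least admissible $v$, also gives this row count. This is the Nelson–Nguyen conjecture, first proved in [H, MR].

We deduce Theorem 2 from a statement about block-diagonal sketches.

**Proposition 3.** *Let $U$ have $r$ orthonormal columns and rows $u_i$. Partition its rows into blocks $B$, whose submatrices satisfy $\|U_B\|_{\rm op}^2\le\mu$ and $\|U_B\|_F^2\le\lambda$. Let $S$ be block diagonal, applying an independent $v$-row CountSketch to each block. Let $k\ge2$ be even, and suppose*

$$\eta:=k\mu+\sqrt{(\lambda+2k\mu)/v}\ \le1 .$$

*Then $X=U^\top S^\top SU-I$ satisfies $\Pr[\|X\|_{\rm op}>6\eta]\le r2^{-k}$.*

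We show that $SU$ nearly preserves the mean-square norm of every random vector that has low degree as a function of $S$. We then apply this to the columns of powers of $X$.

The view of $X$ as an operator on low-degree functions follows Heidary [H]; see also [BKNPW]. Step 2 below parallels his additive "shared-factor" estimate. The main simplification is the splitting (6) together with the identity (8), a discrete analogue of the Skorokhod isometry [N]. They replace his coupling and his separate estimates for families of operators.

### Notation

Let $s_i$ be the columns of $S$. They are independent, mean-zero unit vectors, and columns from different blocks have disjoint supports.

For scalar- or vector-valued functions of $S$, put $\langle f,g\rangle=\mathbb E[f\cdot g]$ and $\|f\|^2=\langle f,f\rangle$. Let $E_i$ denote averaging over $s_i$ alone, and let $Q_i=I-E_i$. These operators are commuting orthogonal projections.

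Say that $f$ has *degree at most $k$* if it is a sum of functions that each depend on at most $k$ columns. For such $f$,

$$\sum_i\|Q_if\|^2\le k\|f\|^2.\tag{4}$$

To see this, expand $f=\prod_i(E_i+Q_i)f=\sum_Jf_J$, where $f_J=\prod_{i\in J}Q_i\prod_{i\notin J}E_if$. This is the Efron–Stein decomposition [ES]. The $f_J$ are orthogonal and vanish for $|J|>k$, and the left side of (4) equals $\sum_J|J|\,\|f_J\|^2$.

For a row index $c$ of $S$, let $s_{ic}$ be the $c$-th entry of $s_i$. Define $D_{ic}f=E_i(s_{ic}f)$. Its adjoint is $D_{ic}^*f=s_{ic}E_if$. Both are zero unless $c$ is one of the $v$ rows assigned to the block of $i$. For those rows, the variables $\sqrt v\,s_{ic}$ are orthonormal and have mean zero. Bessel's inequality in the variable $s_i$, followed by (4), gives

$$\sum_{i,c}\|D_{ic}f\|^2\le\frac1v\sum_i\|Q_if\|^2\le\frac kv\|f\|^2.\tag{5}$$

### Proof of Proposition 3

Let $f$ be $\mathbb R^r$-valued of degree at most $k$. Put $f_i=u_i\cdot f$ and $g_i=f_is_i$. Then $\sum_i\|g_i\|^2=\|f\|^2$, and

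$$SUf=\sum_ig_i=G+H,\qquad G=\sum_iQ_ig_i,\qquad H=\sum_iE_ig_i.\tag{6}$$

**Step 1: $G$ has almost the same norm as $f$.** Since $\|Q_ig_i\|^2=\|g_i\|^2-\|E_ig_i\|^2$,

$$\|G\|^2-\|f\|^2=\sum_{i\ne j}\langle Q_ig_i,Q_jg_j\rangle-\sum_i\|E_ig_i\|^2.\tag{7}$$

The projections commute and are self-adjoint, so we may exchange them. For $i\ne j$,

$$\langle Q_ig_i,Q_jg_j\rangle=\langle Q_jg_i,Q_ig_j\rangle=\langle s_iQ_jf_i,\ s_jQ_if_j\rangle.\tag{8}$$

This is zero if $i$ and $j$ lie in different blocks. Otherwise its absolute value is at most $\frac12(\|Q_jf_i\|^2+\|Q_if_j\|^2)$.

Since $s_i$ has mean zero, $E_ig_i=E_i(s_iQ_if_i)$, and so $\|E_ig_i\|\le\|Q_if_i\|$. Thus (7) and (4) give

$$\big|\|G\|^2-\|f\|^2\big|\le\sum_B\sum_{i,j\in B}\|Q_jf_i\|^2=\sum_B\sum_{j\in B}\|U_BQ_jf\|^2\le k\mu\|f\|^2.$$

In particular, $\big|\|G\|-\|f\|\big|\le k\mu\|f\|$.

**Step 2: $H$ is small.** The function $H$ has degree at most $k$, because multiplying by $s_i$ and then averaging over $s_i$ introduces no new dependence. Put

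$$z_i=s_i\cdot E_iH=\sum_cD_{ic}^*H_c,\qquad F=\sum_iz_iu_i .$$

Then

$$\|H\|^2=\sum_i\langle g_i,E_iH\rangle=\langle f,F\rangle\le\|f\|\,\|F\|.\tag{9}$$

We bound the diagonal and off-diagonal parts of $\|F\|^2=\sum_{i,j}(u_i\cdot u_j)\langle z_i,z_j\rangle$ separately.

For $i\in B$, we have $\|z_i\|^2=\frac1v\sum_c\|E_iH_c\|^2\le\frac1v\sum_c\|H_c\|^2$, where $c$ runs over the rows assigned to $B$. Since $\sum_{i\in B}|u_i|^2\le\lambda$, the diagonal part is at most $(\lambda/v)\|H\|^2$.

For $i\ne j$, the operators $D_{ic}$ and $D_{jd}^*$ act on different variables and therefore commute. Hence

$$\langle z_i,z_j\rangle=\sum_{c,d}\langle D_{ic}^*H_c,D_{jd}^*H_d\rangle=\sum_{c,d}\langle D_{ic}H_d,D_{jd}H_c\rangle.$$

Set $M_{cd}=\sum_iu_i\,D_{ic}H_d$. The off-diagonal part then equals

$$\sum_{c,d}\langle M_{cd},M_{dc}\rangle-\sum_i|u_i|^2\sum_{c,d}\langle D_{ic}H_d,D_{id}H_c\rangle.$$

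Only one block contributes to $M_{cd}$, so $\|M_{cd}\|^2\le\mu\sum_i\|D_{ic}H_d\|^2$. Also $|u_i|^2\le\mu$. By Cauchy–Schwarz over the pairs $(c,d)$ and then (5), each of the two displayed terms has absolute value at most

$$\mu\sum_{i,c,d}\|D_{ic}H_d\|^2\le\frac{k\mu}{v}\|H\|^2.$$

Therefore $\|F\|^2\le\frac{\lambda+2k\mu}{v}\|H\|^2$. By (9), $\|H\|\le\sqrt{(\lambda+2k\mu)/v}\,\|f\|$.

**Step 3: take powers.** Steps 1 and 2 give $\big|\|SUf\|-\|f\|\big|\le\eta\|f\|$. Since $\eta\le1$,

$$|\langle f,Xf\rangle|=\big|\|SUf\|^2-\|f\|^2\big|\le3\eta\|f\|^2.$$

A symmetric bilinear form has the same norm as its quadratic form. So $|\langle g,Xf\rangle|\le3\eta\|g\|\|f\|$ for all $f,g$ of degree at most $k$.

Let $e$ be a standard basis vector of $\mathbb R^r$. The entries of $X$ have degree at most 2, so $X^je$ has degree at most $2j$. Taking $f=X^{j-1}e$ and $g=X^je$ gives $\|X^je\|\le3\eta\|X^{j-1}e\|$ for $1\le j\le k/2$. Consequently,

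$$\mathbb E\|X\|_{\rm op}^k\le\mathbb E\|X^{k/2}\|_F^2=\sum_e\|X^{k/2}e\|^2\le r(3\eta)^k.$$

Markov's inequality completes the proof. $\blacksquare$

### Proof of Theorem 2

Let the columns of $U_0$ be an orthonormal basis of $V$. Its squared row norms $\rho_i$ lie in $[0,1]$ and sum to $r$. Let $L_b$ be the sum of the $\rho_i$ hashed to bucket $b$. Since $e^x-1\le2x$ on $[0,1]$,

$$\mathbb Ee^{L_b}=\prod_i\Big(1+\frac{e^{\rho_i}-1}{q}\Big)\le e^{2r/q}.$$

Put $L=2r/q+k$. Apply Markov's inequality to $\sum_b(e^{L_b}-1)$. Using $e^x-1\le xe^x$ and $k\ge2$, we get

$$\Pr\Big[\max_bL_b>L\Big]\le\frac{q(e^{2r/q}-1)}{e^L-1}\le\frac{2r}{e^k-1}\le2r2^{-k}.$$

Fix any bucket assignment with $\max_bL_b\le L$. Let $U$ consist of $a$ stacked copies of $U_0/\sqrt a$, so that $U^\top U=I$. Partition each copy according to the buckets.

Up to the order of its rows, the generalized sketch of $U_0$ is exactly the block-diagonal sketch of $U$ in Proposition 3. The hypotheses hold with $\mu=1/a$ and $\lambda=L/a$, and

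$$\eta=\frac ka+\sqrt{\frac{2r/q+3k}{av}}\le\frac{\varepsilon}{12}+\frac{\varepsilon}{12}=\frac\varepsilon6.$$

Thus (1) fails with conditional probability at most $r2^{-k}$. The total failure probability is at most $3r2^{-k}\le\delta$. $\blacksquare$

## References

- [AMS] N. Alon, Y. Matias, M. Szegedy. The space complexity of approximating the frequency moments. *J. Comput. Syst. Sci.* 58 (1999).
- [BKNPW] A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti, R. Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982.
- [BSS] A. S. Bandeira, A. Singer, T. Strohmer. *Mathematics of Data Science.* arXiv:2607.11938.
- [C] M. B. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities. SODA 2016.
- [CCF] M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. *Theoret. Comput. Sci.* 312 (2004).
- [CW] K. L. Clarkson, D. P. Woodruff. Low rank approximation and regression in input sparsity time. arXiv:1207.6365. Theorems 11, 19 and 28 are the concluding theorems of §§3, 4 and 5.
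- [ES] B. Efron, C. Stein. The jackknife estimate of variance. *Ann. Statist.* 9 (1981).
- [H] D. Heidary. SparseStack is an optimal oblivious subspace embedding. arXiv:2609.02978.
- [KN] D. M. Kane, J. Nelson. Sparser Johnson–Lindenstrauss transforms. *J. ACM* 61 (2014).
- [LL] Y. Li, M. Liu. Lower bounds for sparse oblivious subspace embeddings. PODS 2022.
- [MM] X. Meng, M. W. Mahoney. Low-distortion subspace embeddings in input-sparsity time and applications to robust linear regression. arXiv:1210.3135.
- [MR] T. Mai, A. Rao. The Nelson–Nguyen conjecture via mean-to-moments concentration. arXiv:2609.22548.
- [N] D. Nualart. *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, 2006.
- [NN] J. Nelson, H. L. Nguyen. OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings. arXiv:1211.1002.
- [S] H. Scheffé. A method for judging all contrasts in the analysis of variance. *Biometrika* 40 (1953).
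- [TZ] M. Thorup, Y. Zhang. Tabulation based 4-universal hashing with applications to second moment estimation. SODA 2004.
- [W] D. P. Woodruff. *Sketching as a Tool for Numerical Linear Algebra.* arXiv:1411.4357.
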